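# A SHORT PROOF OF THE LATE POINT THEOREMS FOR RANDOM WALK IN TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

Run a simple random walk on the torus $\mathbb Z_n^2$ for $\alpha\frac4\pi(n\log n)^2$ steps, and call a site late if it has not been visited. Dembo, Peres, Rosen and Zeitouni [*Ann. Probab.* **34** (2006) 219–263] found the growth exponents for the number of late points in a fixed disc of radius $n^\beta$, for the number in such a disc around a late point, and for the number of pairs of late points at distance at most $n^\beta$. We give a short proof of all these results. A concentration inequality, valid for every finite irreducible Markov chain, shows that it suffices to produce the required late points with probability $n^{-o(1)}$. To that accuracy, the moment estimates follow from one exponential martingale and one Rayleigh quotient. The proof uses no excursion counts, Harnack inequalities, decoupling estimates or Gaussian fields.

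**1. Introduction.** Well before a random walk covers the two-dimensional lattice torus, the sites it has missed gather into clusters of all sizes. This was predicted by Brummelhuis and Hilhorst [5] and proved by Dembo, Peres, Rosen and Zeitouni [8], who also discovered that the typical number of close pairs of such sites can be far smaller than its mean. The purpose of this paper is to prove the theorems of [8] by a simpler method.

We first state them. Let $X_k$ be simple random walk (SRW) on $\mathbb Z_n^2=\mathbb Z^2/n\mathbb Z^2$, started at the origin, and let $T_x=\min\{k\ge0:X_k=x\}$. Write $d$ for Euclidean distance on the torus and $D(x,r)=\{y:d(x,y)<r\}$. Set
$$t_n^*=\tfrac4\pi(n\log n)^2,\qquad \mathcal L_n(\alpha)=\{x:T_x\ge\alpha t_n^*\},\qquad N_x=|\mathcal L_n(\alpha)\cap D(x,n^\beta)|.$$
We write $\log_n z=\log(1\vee z)/\log n$, so that an empty set has exponent zero. In the following four statements $0<\alpha,\beta<1$.

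PROPOSITION 1.1. *As $n\to\infty$, $\log_n|\mathcal L_n(\alpha)|\to2(1-\alpha)$ in probability.*

THEOREM 1.2. *For every $\delta>0$,*
$$\max_{x}\mathbf P\big(|\log_nN_x-(2\beta-2\alpha/\beta)^+|>\delta\big)\to0.$$

The count is larger when the center of the disc is itself late.

THEOREM 1.3. *For every $\delta>0$,*
$$\max_{x\ne0}\mathbf P\big(|\log_nN_x-2\beta(1-\alpha)|>\delta\ \big|\ x\in\mathcal L_n(\alpha)\big)\to0.$$
*Moreover, if $Y_n$ is uniform in $\mathcal L_n(\alpha)$, then $\log_nN_{Y_n}\to2\beta(1-\alpha)$ in probability.*

THEOREM 1.4. *In probability,*
$$\log_n|\{(x,y)\in\mathcal L_n(\alpha)^2:d(x,y)\le n^\beta\}|\to\rho(\alpha,\beta),$$
*where*
$$\rho(\alpha,\beta)=\begin{cases}2+2\beta-4\alpha/(2-\beta),&\beta\le2(1-\sqrt\alpha),\\ 8(1-\sqrt\alpha)-4(1-\sqrt\alpha)^2/\beta,&\beta\ge2(1-\sqrt\alpha).\end{cases}$$

The proofs in [8], like that of the cover time theorem in [7], count excursions across a growing number of annuli. They compute second moments up to a factor $1+o(1)$, which requires sharp decoupling of excursions, and then convert excursion counts to time. Schmidt [15] streamlined this method for the Brownian cover time by using finitely many scales, following Kistler [12]. He suggested that late points could be treated similarly. His decoupling relies on rotational invariance.

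Daviaud [6] proved the analogues of the four statements for the Gaussian free field. Abe and Biskup [1] used the Ray–Knight isomorphism with that field to find scaling limits of avoided points in wired domains, and Okada [14] computed the exponent of the mean number of $j$-tuples of late points. Much finer analyses have recently given limit laws for the cover time [9, 18].

We keep the picture developed in [8] and [4], but express it through occupation times. Let $u_x(b)^2$ be the normalized occupation density of a square of side about $n^b$ containing $x$. Then $u_x(1)\approx\sqrt\alpha$, and $x$ is late when $u_x(0)=0$. The probability that $u_x$ follows a profile $\psi$ is roughly $n^{-2\int_0^1\psi'^2}$. If a second point at distance $n^q$ is to follow it too, the integral over $[0,q]$ is paid twice. Most late points have a linear profile, whereas most close pairs have a profile with one corner, at $\beta$.

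Two devices turn this picture into a short proof.

The first is the exponential martingale of Donsker and Varadhan [10]. Applied to a combination of logarithmic potentials, it gives the one-point and two-point upper bounds at once. It works at a deterministic time and needs no independence between regions.

The second is a concentration inequality for the time at which the unvisited set loses an increasing property (Lemma 3.1). It turns probability $n^{-o(1)}$ into probability $1-o(1)$ after an arbitrarily small change of $\alpha$, so a crude second moment bound is enough. This use of concentration goes back to Frieze [11]. For the cover time itself, concentration is due to Aldous [2], and Zhai [17] proved exponential bounds for reversible chains by means of the free field. We use the martingale of conditional expectations, as Aldous [3] and Sudijono [16] do for processes whose expected remaining time never increases. Here it can increase, but by no more than the maximal mean hitting time. We do not know of an earlier statement of the lemma in this generality.

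*Organization.* Section 2 isolates the property of the walk that drives the proof, and Section 3 proves the concentration inequality. Sections 4 and 5 contain the moment estimates. Proposition 1.1 and Theorem 1.2 are deduced in Section 6, Theorem 1.3 in Section 7 and Theorem 1.4 in Section 8. Section 9 contains some complements. Apart from textbook facts, the only result we quote is the asymptotic formula for the potential kernel of $\mathbb Z^2$.

**2. Logarithmic potentials.** Let $\Lambda$ be either $\mathbb Z_n^2$ or an $n\times n$ square of lattice points, with its Euclidean distance $d$. Let $P$ be a symmetric irreducible transition matrix on $\Lambda$, and write $\Delta f=Pf-f$. We call the chain *logarithmic of size $n$* if there are functions $g_y$, $y\in\Lambda$, such that
$$\Delta g_y=\mathbf 1_{\{y\}}-n^{-2},\qquad \Big|g_y(w)-\frac2\pi\log(1\vee d(w,y))\Big|\le C_0.\tag{2.1}$$

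CONVENTION. We put $L=\log n$ and keep $C_0$ fixed. Estimates are asserted for large $n$, uniformly in the chain, its initial law and the sites involved. Constants $C,c>0$, and those implicit in $O(\cdot)$, do not depend on $n$ or on the accuracy parameter $\eta$ used below. How large $n$ must be may depend on $\eta$. We write $\mathbf P^w$ for the chain started at $w$ and $\mathbf P^*$ for the chain started uniformly.

If $B\subset\Lambda$ is an $m\times m$ square (possibly $\Lambda$ itself), $x\in B$ and $z\in\Lambda$, then
$$\frac1{|B|}\sum_{w\in B}\big|\log(1\vee d(w,z))-\log(m\vee d(x,z))\big|\le C.\tag{2.2}$$
Indeed, if $d(x,z)\ge4m$, every term is bounded. Otherwise $d(w,z)\le6m$ on $B$, and the proportion of $w\in B$ with $1\vee d(w,z)\le e^{-r}m$ is $O(e^{-2r})$.

The *trace* of a chain on a set $B$ is the chain observed only at its visits to $B$.

LEMMA 2.1. *For an absolute constant $C_0$, SRW on $\mathbb Z_n^2$ is logarithmic of size $n$, and its trace on any $m\times m$ square with $m\le n/2$ is logarithmic of size $m$.*

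PROOF. Let $p_s$ and $\bar p_s$ be the kernels of the rate-one continuous-time walk on $\mathbb Z^2$ and on $\mathbb Z_n^2$. The even function
$$g(x)=\int_0^\infty(\bar p_s(0)-\bar p_s(x))\,ds$$
satisfies $g(0)=0$ and $\Delta g=\mathbf 1_{\{0\}}-n^{-2}$. The same integral for $p_s$ is the planar potential kernel, which equals $\frac2\pi\log(1\vee|x|)+O(1)$ ([13], Theorem 1.6.2). We compare the two integrals for $x\in[-n/2,n/2]^2$.

By Fourier inversion, the integrands are at most $Cn^{-2}\sum_{j\in\mathbb Z^2\setminus\{0\}}e^{-cs|j|^2/n^2}$ and $C|x|^2/s^2$, respectively. Hence the range $s\ge n^2$ contributes $O(1)$ to each.

For $s\le n^2$, recall that $p_s$ is a product of two one-dimensional kernels, each symmetric, unimodal and $O(s^{-1/2})$. Periodizing such a kernel adds $O(1/n)$ on $[-n/2,n/2]$, because each added term is at most the average of the $\lfloor n/2\rfloor$ adjacent terms on the side of the origin. Thus $0\le\bar p_s-p_s\le C/(n\sqrt s)$, and this bound has integral $O(1)$ over $[0,n^2]$. This proves (2.1) with $g_y=g(\cdot-y)$.

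The trace on a square $B$ is irreducible, and it is symmetric by path reversal. For $y\in B$ put
$$G_y=g_y-m^{-2}\sum_{z\in B}g_z+\frac2\pi\log m.$$
By (2.2), $G_y=g_y+O(1)$ on $B$. Also $\Delta G_y=\mathbf 1_{\{y\}}-m^{-2}\mathbf 1_B$. Since $G_y$ is harmonic off $B$, optional stopping shows that one step of the trace and one step of the walk give it the same mean. Hence the functions $G_y$ satisfy (2.1) for the trace. □

Now fix a logarithmic chain. Optional stopping gives $\mathbb E^wT_y=n^2(g_y(w)-g_y(y))$, so
$$H:=\Big\lceil\max_{w,y}\mathbb E^wT_y\Big\rceil=O(n^2L).\tag{2.3}$$

For each $0\le b<1$, cover $\Lambda$ by squares of side $\lceil n^b/2\rceil$ contained in it, with no point in more than four of them. Assign to each $x$ one such square $B(x,b)$ containing it. There are $O(n^{2-2b})$ squares, each of diameter less than $n^b$, and $B(x,0)=\{x\}$. Put $B(x,1)=\Lambda$.

Let $\mu_{x,b}$ be the uniform probability on $B(x,b)$, and set
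$$\ell(x,y)=1\wedge\log_nd(x,y),\qquad h_{x,b}=\frac\pi{2L}\sum_y\mu_{x,b}(y)g_y.$$
We write $\mu(f)$ for $\sum_w\mu(w)f(w)$. Then (2.2) gives
$$\mu_{x,b}\big(|\ell(\cdot,z)-(b\vee\ell(x,z))|\big)=O(1/L),\tag{2.4}$$
and together with (2.1) this yields
$$\Delta h_{x,b}=\frac\pi{2L}(\mu_{x,b}-n^{-2}),\qquad h_{x,b}(w)=\big(b\vee\ell(w,x)\big)+O(1/L).\tag{2.5}$$

**3. Concentration of partial cover times.** Call a family $\mathcal A$ of nonempty subsets of $\Lambda$ *increasing* if it is closed under taking supersets. Let
$$U_k=\Lambda\setminus\{X_0,\dots,X_k\},\qquad\tau=\min\{k:U_k\notin\mathcal A\}.$$

LEMMA 3.1. *Consider any irreducible chain on a finite set $\Lambda$, any initial law and any increasing family $\mathcal A$. Let the integer $H\ge1$ bound all mean hitting times. For an absolute constant $c>0$, all integers $t\ge H$ and all $0<\varepsilon\le1$,*
$$\begin{aligned}\mathbf P(\tau>t)&\le e^{-c\varepsilon^2t/H}&&\text{if }\ \mathbb E\tau\le(1-\varepsilon)t,\\ \mathbf P(\tau\le t)&\le e^{-c\varepsilon^2t/H}&&\text{if }\ \mathbb E\tau\ge(1+\varepsilon)t.\end{aligned}$$

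PROOF. Let $R(U,w)$ be the mean under $\mathbf P^w$ of the first $k\ge0$ with $U\setminus\{X_0,\dots,X_k\}\notin\mathcal A$. It is increasing in $U$ and is unchanged when $w$ is removed from $U$. By waiting for the chain to hit $w'$ and ignoring its earlier visits, we get
$$R(U,w)\le H+R(U,w').\tag{3.1}$$
Therefore the martingale $M_k=\mathbb E(\tau\mid X_0,\dots,X_k)=(k\wedge\tau)+R(U_k,X_k)$ satisfies
$$M_l-M_k\le l-k+H\quad(k\le l),\qquad M_{k+1}-M_k\ge-H.\tag{3.2}$$

Thus $M$ cannot rise quickly. We deduce that it is unlikely to fall quickly. Fix an interval $[k,k']$ of length at most $H$, and a stopping time $\sigma$ in it. By (3.2), the process $2H+M_\sigma-M_l$, $\sigma\le l\le k'$, is a nonnegative martingale started at $2H$. So, given the past at $\sigma$, the probability that $M$ drops by $2H$ or more from $M_\sigma$ by time $k'$ is at most $1/2$. When this first happens, the drop is less than $3H$, again by (3.2).

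Iterating, we find that conditionally on the past at time $k$, the variable $\xi=(M_{k'}-M_k)/H$ satisfies
$$\mathbb E\xi=0,\qquad\xi\le2,\qquad\mathbf P(\xi\le-3j)\le2^{-j}\quad(j=1,2,\dots).$$
By Taylor's formula, the conditional mean of $e^{\theta\xi}$ is then at most $e^{C\theta^2}$ for $|\theta|\le1/10$. Divide $[0,t]$ into at most $2t/H$ such intervals. For either sign and $0<\theta\le1/10$, we obtain
$$\mathbf P(\pm(M_t-M_0)\ge\varepsilon t)\le e^{(2C\theta^2-\theta\varepsilon)t/H}.$$
The same bound holds with $\mathbb E\tau$ in place of $M_0$ after enlarging $C$, since $M_0-\mathbb E\tau$ is centered and, by (3.1), bounded by $H$. Take $\theta$ to be a small multiple of $\varepsilon$. The lemma follows because $\tau>t$ if and only if $M_t>t$. □

COROLLARY 3.2. *For logarithmic chains and increasing families $\mathcal A_n$, suppose that $\mathbf P^*(\mathcal L_n(\alpha)\in\mathcal A_n)\ge n^{-o(1)}$. Then for every $0<\alpha'<\alpha$,*
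$$\min_w\mathbf P^w(\mathcal L_n(\alpha')\in\mathcal A_n)\to1.$$

PROOF. The event $\mathcal L_n(\alpha)\in\mathcal A_n$ is the event $\tau\ge\alpha t_n^*$, and $t_n^*/H\ge cL$ by (2.3). Fix $\alpha''\in(\alpha',\alpha)$. If $\mathbb E^*\tau\le\alpha''t_n^*$, the first bound of Lemma 3.1 gives $\mathbf P^*(\tau\ge\alpha t_n^*)\le n^{-c}$, which is false for large $n$. Hence (3.1) gives $\mathbb E^w\tau\ge\alpha''t_n^*-H$ for every $w$. Now apply the second bound. □

**4. Upper bounds for occupation profiles.** We continue with a logarithmic chain. Fix $0<\alpha<2$, put $a=\sqrt\alpha$, and fix a sequence of integers $t=(\alpha+o(1))t_n^*$. Call $x$ *late* if $T_x\ge t$. Except at one point in Section 7 we shall take $t=\lceil\alpha t_n^*\rceil$, for which the late points form $\mathcal L_n(\alpha)$. Define
$$\nu(w)=\frac\pi{4L^2}|\{k<t:X_k=w\}|,\qquad u_x(b)=\sqrt{\mu_{x,b}(\nu)}.$$
Then $u_x(1)=a+o(1)$ is deterministic, and $x$ is late exactly when $u_x(0)=0$.

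For any function $F>0$, the process $F(X_k)\prod_{j<k}(F/PF)(X_j)$ is a martingale, and $F/PF\ge e^{-\Delta F/F}$. Suppose that $F$ is a constant plus $\sum_i\gamma_ih_{x_i,b_i}$, where $\sum_i\gamma_i=0$. Then $\Delta F=\frac\pi{2L}\sum_i\gamma_i\mu_{x_i,b_i}$, and so
$$\mathbb E\,n^{-2\sum_i\gamma_i\mu_{x_i,b_i}(\nu/F)}=\mathbb E\exp\Big(-\sum_{k<t}\frac{\Delta F}F(X_k)\Big)\le\frac{\max F}{\min F}.\tag{4.1}$$

As a first application, take $F=2-h_{x,0}+h_{x,1}$, which has values in $[1,4]$. We get $\mathbb E\,n^{\nu(x)/2-4}\le4$. By Markov's inequality and a union bound,
$$\mathbf P(\mathcal G^c)\le n^{-6},\qquad\text{where }\ \mathcal G=\{\max_x\nu(x)\le25\}.\tag{4.2}$$

Let $S\subset[0,1]$ be a finite set containing $0$ and $1$. A *profile on $S$* is a continuous function $\psi:[0,1]\to[0,5]$ that is affine between consecutive points of $S$. Define $c_b$, $b\in S\setminus\{1\}$, by $\psi'(r)=\sum_{b<r}c_b$, and put
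$$\|\psi\|=\sum_b|c_b|,\qquad I_q(\psi)=2\int_0^q\psi'(r)^2\,dr,\qquad I=I_1.$$
For $q\in S$ and $r\in[0,1]$ we have
$$\psi(r\wedge q)-\psi(q)=\sum_{b<q}c_b\big[(b\vee r)-(q\vee r)\big],\tag{4.3}$$
$$I_q(\psi)=2\sum_{b<q}c_b\big[\psi(q)-\psi(b)\big].\tag{4.4}$$
The first identity follows by differentiating in $r$, and the second by writing $\psi(q)-\psi(b)=\int_b^q\psi'$.

LEMMA 4.1. *Fix a profile $\psi$ on $S$, a scale $q\in S$ and $0<\eta<1$. Suppose that $|\ell(x,y)-q|\le\eta$. Let $E$ be the event that $\mathcal G$ occurs and*
$$|u_x(b)-\psi(b)|\le\eta\ \ (b\in S),\qquad|u_y(b)-\psi(b)|\le\eta\ \ (b\in S,\ b<q).$$
*Then*
$$\mathbf P(E)\le n^{-I(\psi)-I_q(\psi)+C\eta},$$
*where $C$ depends only on an upper bound for $\|\psi\|$.*

The case $y=x$, $q=0$ is a one-point estimate.

PROOF. Consider
$$f=\psi(1)+\sum_{b<1}c_b(h_{x,b}-h_{x,1})+\sum_{b<q}c_b(h_{y,b}-h_{x,q}).$$
By the triangle inequality, the two largest of the numbers $\ell(w,x)$, $\ell(w,y)$ and $q$ differ by $O(\eta)$. In particular $h_{x,q}=h_{y,q}+O(\eta)$. So (2.5) and (4.3) give
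$$\begin{aligned}f(w)&=\psi(\ell(w,x))+\psi(\ell(w,y)\wedge q)-\psi(q)+O(\eta)\\&=\psi\big(\ell(w,x)\wedge\ell(w,y)\big)+O(\eta).\end{aligned}$$
The second line is checked by considering which of the three numbers is smallest. Choose $C$ so that $F=f+C\eta\ge\eta$ everywhere.

Let $\mu$ be one of the measures $\mu_{x,b}$ or $\mu_{y,b}$ corresponding to a term of $f$, and let $u=\sqrt{\mu(\nu)}$. By (2.4), we have $F=\psi(b)+O(\eta)$ outside a set of $\mu$-measure $o(1)$. On $\mathcal G$, this exceptional set contributes $o(1)$ to both $\mu(\nu)$ and $\mu(\nu/F)$. Hence
$$\mu(\nu/F)=u^2/z+o(1)\quad\text{for some }z\ge\eta\text{ with }z=\psi(b)+O(\eta).$$
On $E$ we have $u-z=O(\eta)$, and therefore
$$u^2/z=2u-z+(u-z)^2/z=\psi(b)+O(\eta).$$
By (4.4), the exponent of $n$ in (4.1) thus equals $I(\psi)+I_q(\psi)+O(\eta)$ on $E$. Since $\max F/\min F=O(1/\eta)$, the lemma follows. □

On $\mathcal G$, let $u_x^S$ be the profile that agrees with $u_x$ on $S$.

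COROLLARY 4.2. *For fixed $S$, $0<b<1$ and $s\ge0$,*
$$\mathbb E\big(n^{I(u_x^S)};\mathcal G\big)\le n^{o(1)},\tag{4.5}$$
$$\mathbf P(\mathcal G,\ x\text{ is late})\le n^{-2\alpha+o(1)},\tag{4.6}$$
$$\mathbf P\big(\mathcal G,\ |u_x(b)-a|\ge s(1-b)\big)\le n^{-2(1-b)s^2+o(1)}.\tag{4.7}$$

PROOF. The profiles on $S$ form the cube $[0,5]^S$, on which $\|\cdot\|$ is bounded and $I$ is Lipschitz. Summing the one-point estimate over a finite $\eta$-net bounds the left side of (4.5) by $n^{C(S)\eta}$, and $\eta$ is arbitrary. The other two bounds follow by Markov's inequality, with $S=\{0,1\}$ and $S=\{0,b,1\}$. □

**5. Moments of the number of good points.** Fix $0<\alpha,\beta<1$ and slopes satisfying
$$0<s_1\le s_2\le1,\qquad\beta s_1+(1-\beta)s_2=a.$$
Let $\phi$ start at $\phi(0)=0$ and have slope $s_1$ on $[0,\beta]$ and slope $s_2$ on $[\beta,1]$. Given a small $\eta>0$, choose a finite set $S\supset\{0,\beta,1\}$ with gaps at most $\eta$. Whatever the choice, $\phi$ is a profile on $S$ with $\|\phi\|\le1$.

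Call $x$ *good* if $\mathcal G$ occurs, $x$ is late, and $|u_x(b)-\phi(b)|\le\eta$ for all $b\in S$. Let $Z$ be the number of good points, and let $K$ be the number of distinct squares $B(x,\beta)$ assigned to them. Applying (4.7) with $s=s_2-\eta/(1-\beta)$ to each square gives
$$\mathbb EK\le n^{2(1-\beta)(1-s_2^2)+C\eta}.\tag{5.1}$$

LEMMA 5.1. $\mathbf P^*(Z\ge n^{2-I(\phi)-C\eta})\ge n^{-C\eta}$.

To estimate the first moment of $Z$, we weight late points so that $\phi$ becomes the dominant profile. Put
$$v=\phi(\beta),\qquad\lambda=2(s_2-s_1)/v\ge0,\qquad W_x=n^{-\lambda u_x(\beta)^2}\mathbf 1_{\{x\text{ is late}\}}.$$
Since $I(\phi)=2s_1v+2s_2(a-v)$, we have $I(\phi)+\lambda v^2=2as_2$. The next lemma is proved at the end of the section.

LEMMA 5.2. *We have*
$$\mathbb E^*W_x\ge n^{-2as_2-o(1)},\tag{5.2}$$
$$\mathbb E(W_x;\ x\text{ is not good})\le n^{-2as_2-\eta^2}.\tag{5.3}$$

PROOF OF LEMMA 5.1. If $x$ is good, then $W_x\le n^{-\lambda v^2+C\eta}$. So Lemma 5.2 gives
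$$\mathbb E^*Z\ge n^{2-I(\phi)-C\eta}.$$
Every pair $(x,y)$ has $|\ell(x,y)-q|\le\eta$ for some $q\in S$, and for a given $q$ there are $O(n^{2+2q+2\eta})$ such pairs. As $0\le\phi'\le1$, we have $I(\phi)-I_q(\phi)\le2(1-q)$. Hence Lemma 4.1 gives
$$\mathbb E^*Z^2\le\sum_{q\in S}n^{2+2q-I(\phi)-I_q(\phi)+C\eta}\le|S|\,n^{4-2I(\phi)+C\eta}.$$
The Paley–Zygmund inequality $\mathbf P^*(Z\ge\frac12\mathbb E^*Z)\ge(\mathbb E^*Z)^2/(4\mathbb E^*Z^2)$ completes the proof. □

PROOF OF LEMMA 5.2. For any profile $\psi$ with $\psi(0)=0$, expanding around $\phi$ gives
$$I(\psi)+\lambda\psi(\beta)^2=2as_2+I(\psi-\phi)+\lambda(\psi(\beta)-v)^2+4s_2(\psi(1)-a).$$
Also $I(\psi-\phi)\ge2\max|\psi-\phi|^2$, by the Cauchy–Schwarz inequality. So if $\mathcal G$ occurs and $x$ is late but not good, then
$$W_x\le n^{I(u_x^S)-2as_2-2\eta^2+o(1)}.$$
Since $W_x\le1$ always, (5.3) follows from (4.5) and (4.2).

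For (5.2), put $V=\frac{\pi\lambda}{4L}\mu_{x,\beta}$, so that $W_x=e^{-\sum_{k<t}V(X_k)}\mathbf 1_{\{T_x\ge t\}}$. Consider the symmetric matrix
$$A(w,z)=e^{-V(w)/2}P(w,z)e^{-V(z)/2},\qquad w,z\in\Lambda\setminus\{x\}.$$
Let $t'\in\{t,t+1\}$ be even, and let $\langle\cdot,\cdot\rangle$ be the inner product for counting measure. For every nonzero function $F$ with $|F|\le1$,
$$2n^2\,\mathbb E^*W_x\ge\langle1,A^{t'}1\rangle\ge\langle F,A^{t'}F\rangle\ge\langle F,F\rangle\Big(\frac{\langle F,AF\rangle}{\langle F,F\rangle}\Big)^{t'}.\tag{5.4}$$
The first inequality follows by summing over paths, as $\max V=o(1)$. The second holds because $A$ has nonnegative entries. The third is Jensen's inequality in an eigenbasis of $A$.

We take $F=e^{V/2}f$, where
$$f=s_1(h_{x,0}-h_{x,1})+(s_2-s_1)(h_{x,\beta}-h_{x,1})+\text{const}$$
and the constant is chosen so that $f(x)=0$. By (2.5) and (4.3), $f=\phi(\ell(\cdot,x))+o(1)$. Thus $|F|\le1$, and (2.4) gives $\mu_{x,b}(|f-\phi(b)|)=o(1)$ for $b=0,\beta,1$. It follows that $\langle F,F\rangle=(\alpha+o(1))n^2$. Using (2.5) and (4.4), we also get
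$$\begin{aligned}\langle F,F\rangle-\langle F,AF\rangle&=\langle f,-\Delta f\rangle+\langle f^2,e^V-1\rangle\\&=\frac\pi{4L}\big(I(\phi)+\lambda v^2+o(1)\big).\end{aligned}$$
The ratio in (5.4) is therefore $1-(2as_2+o(1))L/t$, which proves (5.2). □

**6. Late points in the torus and in a fixed disc.** We prove Proposition 1.1 in a form that also applies to traces.

PROPOSITION 6.1. *For logarithmic chains and every $\alpha>0$, $\log_n|\mathcal L_n(\alpha)|\to2(1-\alpha)^+$ in probability, uniformly in the chain and its initial law.*

PROOF. The upper bound follows from (4.2), (4.6) and Markov's inequality when $\alpha<2$, and then for all $\alpha$ by monotonicity.

For the lower bound, let $\alpha<1$ and $\delta>0$, and apply Lemma 5.1 with $s_1=s_2=a$. Since $\eta$ is arbitrary,
$$\mathbf P^*\big(|\mathcal L_n(\alpha)|\ge n^{2-2\alpha-\delta}\big)\ge n^{-o(1)}.$$
By Corollary 3.2, for each $\alpha'<\alpha$ we have $|\mathcal L_n(\alpha')|\ge n^{2-2\alpha-\delta}$ with probability tending to one. Now fix $\alpha'$ and let $\alpha\downarrow\alpha'$ and $\delta\downarrow0$. □

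From here on the chain is SRW on $\mathbb Z_n^2$.

PROOF OF THEOREM 1.2. Let $B=B(y,\beta)$, a square of side $m=\lceil n^\beta/2\rceil$. By (4.2) and (4.7), $u_y(\beta)\to a$ in probability. Hence the number of visits to $B$ before time $t$, divided by $t_m^*$, tends to $\alpha/\beta^2$ in probability.

So for each small $\varepsilon>0$, with probability tending to one, $\mathcal L_n(\alpha)\cap B$ lies between the sets $\mathcal L_m(\alpha/\beta^2+\varepsilon)$ and $\mathcal L_m(\alpha/\beta^2-\varepsilon)$ of the trace on $B$. By Lemma 2.1 and Proposition 6.1,
$$\log_n|\mathcal L_n(\alpha)\cap B|\to2\beta(1-\alpha/\beta^2)^+$$
in probability, uniformly in $y$. The disc $D(x,n^\beta)$ contains $B(x,\beta)$ and is covered by a bounded number of such squares. □

**7. The neighborhood of a late point.** Put $\kappa=2\beta(1-\alpha)$. We deduce Theorem 1.3 from two lemmas.

LEMMA 7.1. $\min_{z\ne x}\mathbf P^z(x\text{ is late})\ge n^{-2\alpha-o(1)}$.

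LEMMA 7.2. *For every $\delta>0$ there is an $\varepsilon>0$ such that*
$$\max_x\mathbf P^0\big(x\text{ is late},\ |\log_nN_x-\kappa|>\delta\big)\le n^{-2\alpha-\varepsilon}.$$

PROOF OF THEOREM 1.3. Dividing the second bound by the first proves the conditional statement. Next, Lemma 7.2 and Markov's inequality show that, with probability tending to one, at most $n^{2-2\alpha-\varepsilon/2}$ late points have $|\log_nN_x-\kappa|>\delta$. By Proposition 1.1 these form a vanishing fraction of $\mathcal L_n(\alpha)$. This proves the statement about $Y_n$. □

For both lemmas we use Section 5 with $s_1=s_2=a$. Then $\phi(r)=ar$, and $W_x$ is the indicator that $x$ is late.

PROOF OF LEMMA 7.1. By (5.2), the bound holds for some starting point $y\ne x$. By the strong Markov property, it suffices to show that $p(z):=\mathbf P^z(T_y<T_x)\ge c/L$ for all $z\ne x$. With $g$ as in the proof of Lemma 2.1,
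$$p(z)=\frac12+\frac{g(z-x)-g(z-y)}{2g(x-y)},$$
since both sides are harmonic off $\{x,y\}$ and agree on $\{x,y\}$. The average of $p$ over the neighbors of $x$ is therefore $\Delta p(x)=1/(2g(x-y))\ge c/L$. A walk from $z$ reaches a neighbor of $x$ before $x$. From there it goes around $x$ to the neighbor maximizing $p$ with probability at least $4^{-4}$. □

PROOF OF LEMMA 7.2. By (5.3), the probability that $x$ is late but not good is at most $n^{-2\alpha-\eta^2}$. We take $\eta$ small compared with $\delta$.

We first rule out large values of $N_x$. Each $y\in D(x,n^\beta)$ has $|\ell(x,y)-q|\le\eta$ for some $q\in S\cap[0,\beta]$. Lemma 4.1, applied to $\phi$ as a profile on $\{0,q,1\}$, gives
$$\mathbf P(x\text{ is good},\ y\text{ is late})\le n^{-2\alpha-2\alpha q+C\eta}.$$
Summing over $y$ yields $\mathbb E(N_x;\ x\text{ is good})\le n^{-2\alpha+\kappa+C\eta}$. Hence
$$\mathbf P(x\text{ is good},\ N_x\ge n^{\kappa+\delta})\le n^{-2\alpha-\delta+C\eta}.$$

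Small values are ruled out by counting. Call $x$ *lonely at time $t$* if $T_x\ge t$ and at most $n^{\kappa-\delta}$ points $y\in D(x,n^\beta)$ have $T_y\ge t$. The square $B(x,\beta)$ of a lonely point contains at most $n^{\kappa-\delta}$ late points. So at most $n^{\kappa-\delta}K$ points are both good and lonely. By (5.1) and (5.3), the expected number of lonely points is at most
$$n^{2-2\alpha-\delta+C\eta}+n^{2-2\alpha-\eta^2}.$$
Under $\mathbf P^*$ all sites are equally likely to be lonely. Hence
$$\mathbf P^*(x\text{ is lonely at time }t)\le2n^{-2\alpha-\eta^2}.\tag{7.1}$$
Since $H=o(t)$, this also holds with $t+4H$ in place of $t$.

It remains to start the walk at the origin, and we may assume $x\ne0$. The symmetry $z\mapsto x-z$ gives $\mathbf P^*(T_0<T_x)=1/2$. Thus, by Markov's inequality,
$$\mathbf P^*(T_0<T_x,\ T_0\le4H)\ge1/4.$$
Suppose that this event occurs, that $x$ is lonely for the path $X_{T_0},\dots,X_{T_0+t-1}$, and that the next $4H$ steps avoid $x$. Then $x$ is lonely at time $t+4H$ for the whole path, since extra visits can only reduce the count. Consequently,
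$$\mathbf P^*(x\text{ is lonely at time }t+4H)\ge\tfrac14\,\mathbf P^0(x\text{ is lonely at time }t)\,\min_{z\ne x}\mathbf P^z(T_x>4H).$$
The minimum is at least $n^{-o(1)}$, by Lemma 7.1 with arbitrarily small $\alpha$. So (7.1) gives $\mathbf P^0(x\text{ is lonely at time }t)\le n^{-2\alpha-\eta^2+o(1)}$. The lemma follows with $\varepsilon=\eta^2/2$. □

**8. Pairs of late points.** Put
$$J_b(s_1,s_2)=4b(1-s_1^2)+2(1-b)(1-s_2^2).$$
We claim that
$$\rho(\alpha,b)=\max\{J_b(s_1,s_2):\ bs_1+(1-b)s_2=a,\ s_2\le1\}.\tag{8.1}$$
Without the constraint $s_2\le1$, this concave function is maximal at $s_2=2s_1=2a/(2-b)$. That point is admissible exactly when $b\le2(1-a)$. Otherwise the maximum is at $s_2=1$, $s_1=1-(1-a)/b$. Substitution gives (8.1). In both cases the maximizer satisfies $0<s_1\le s_2\le1$.

The explicit formula shows that $\rho$ is continuous, that it increases in $b$, and that $\rho(\alpha,b)>\rho(\alpha,0+)=2-2\alpha$.

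For a set $U$, let $\Psi(U)$ be the number of pairs $(x,y)\in U^2$ with $d(x,y)\le n^\beta$.

PROOF OF THEOREM 1.4, LOWER BOUND. Use Section 5 with the maximizer in (8.1) for $b=\beta$. Group the good points according to their squares $B(x,\beta)$. When $Z>0$, the Cauchy–Schwarz inequality gives
$$\Psi(\mathcal L_n(\alpha))\ge Z^2/K.$$
Fix $\delta>0$. By (5.1), the bound $K\le n^{2(1-\beta)(1-s_2^2)+\delta}$ fails with probability at most $n^{-\delta+C\eta}$. For small $\eta$, this is negligible compared with the probability $n^{-C\eta}$ in Lemma 5.1. Moreover,
$$2(2-I(\phi))-2(1-\beta)(1-s_2^2)=J_\beta(s_1,s_2)=\rho(\alpha,\beta).$$
As $\eta$ is arbitrary, we conclude that
$$\mathbf P^*\big(\Psi(\mathcal L_n(\alpha))\ge n^{\rho(\alpha,\beta)-2\delta}\big)\ge n^{-o(1)}.$$
The function $\Psi$ is increasing. By Corollary 3.2, for each $\alpha'<\alpha$ the same lower bound holds for $\Psi(\mathcal L_n(\alpha'))$ with probability tending to one. Fix $\alpha'$ and let $\alpha\downarrow\alpha'$ and $\delta\downarrow0$. □

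PROOF OF THEOREM 1.4, UPPER BOUND. Fix $0<\delta<\beta$. By Proposition 1.1, with probability tending to one, the number of late pairs at distance at most $n^\delta$ is at most $n^{2-2\alpha+3\delta}\le n^{\rho(\alpha,\beta)+3\delta}$.

Each remaining pair has $|\ell(x,y)-q|\le\eta$ for some $q$ in a fixed finite subset of $[\delta,\beta]$, so it suffices to treat one such $q$. Apply (4.7) with $s=1+\eta/2$ to each of the $O(n^{2-2q})$ squares at this scale. With probability tending to one, $\mathcal G$ occurs and
$$u_x(q)\ge a-(1-q)-\eta/2\qquad\text{for all }x.$$
On this event, each $u_x(q)$ is within $\eta$ of a point $z$ of a fixed finite subset of $[(a-1+q)^+,5]$.

For each such $z$, consider the profile on $\{0,q,1\}$ with values $0,z,a$. Its slopes are $s_1=z/q$ and $s_2=(a-z)/(1-q)\le1$, and its norm is bounded in terms of $\delta$ and $\beta$. By Lemma 4.1 and (8.1), the expected number on $\mathcal G$ of late pairs with $|\ell(x,y)-q|\le\eta$ and $|u_x(q)-z|\le\eta$ is at most
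$$n^{2+2q-4qs_1^2-2(1-q)s_2^2+C\eta}=n^{J_q(s_1,s_2)+C\eta}\le n^{\rho(\alpha,q)+C\eta}\le n^{\rho(\alpha,\beta)+C\eta}.$$
Choose $\eta$ with $C\eta<\delta$, sum over $q$ and $z$, and apply Markov's inequality. This gives $\Psi(\mathcal L_n(\alpha))\le n^{\rho(\alpha,\beta)+4\delta}$ with probability tending to one. □

**9. Complements.** (A) The cover time theorem of [7] was not used, and it follows from the above. With probability tending to one, $\mathcal L_n(\alpha)$ is nonempty for $\alpha<1$ by Proposition 6.1, and empty for $\alpha>1$ by (4.2) and (4.6). Hence $\max_xT_x/t_n^*\to1$ in probability for every logarithmic chain, and in particular for SRW on $\mathbb Z_n^2$.

(B) Section 8 used nothing about the walk beyond symmetry and (2.1). Thus Theorem 1.4 also holds for every logarithmic chain, from any starting point.

(C) The number of $j$-tuples of late points with mutual distances at most $n^\beta$ is at least $Z^j/K^{j-1}$. The argument of Section 8 therefore bounds its exponent from below by (8.1), with the coefficient $4b$ in $J_b$ replaced by $2jb$. This is the exponent announced in [14]. The matching upper bound calls for a $j$-point version of Lemma 4.1, which we do not pursue here.
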